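\documentclass[USenglish,11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SIZE}{SIZE}
\newcommand{\Repack}{\mathrm{Repack}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}

\title{Online Strip Packing with Polynomial Migration by Greedy Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jansen, Klein, Kosche, and Ladewig proved that online strip packing has an AFPTAS whose amortized migration factor is polynomial in $1/\epsilon$. Berndt et al.\ later derived this theorem from an offline AFPTAS, which leaves the approximation argument to the configuration LP and its rounding. We give a short proof from first principles. Items are stacked into containers, the containers receive fixed profits that repeat periodically, and the strip is filled level by level with a nearly most profitable set that fits. The analysis averages over the horizontal lines of an optimal packing. It uses no linear program and no result from the literature. We obtain height at most $(1+14\epsilon)\OPT+2/\epsilon^5$ with amortized migration factor $1/\epsilon$.
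\end{abstract}

\section{Introduction}

An instance of \textit{strip packing} is a set of rectangular items with both sides at most~1. The items must be placed, unrotated and without overlap, in a strip of width~1, using as little height as possible. In the \textit{relaxed online} version, items $i_1,i_2,\ldots$ are revealed one at a time. A packing of $I(t)=\{i_1,\ldots,i_t\}$ is required after each arrival, and earlier items may be moved.

The \textit{migration model} of Sanders, Sivadasan, and Skutella \cite{SSS} compares the size of what is moved with the size of what arrives. We work with its amortized form \cite{SV,JKKL}. Write $\SIZE$ for total area, and let $\Repack(t)$ be the area of the items moved at time $t$. An algorithm has \textit{amortized migration factor} $\mu$ if
\[
\sum_{s=1}^{t}\Repack(s)\le\mu\SIZE(I(t))\qquad\text{for all }t.
\]

\paragraph{Preliminaries}
Let $\OPT(I)$ be the least height of a packing of $I$, so that $\SIZE(I)\le\OPT(I)$. An \textit{AFPTAS} achieves height $(1+\bigO{\epsilon})\OPT(I)+\mathrm{poly}(1/\epsilon)$ for every $\epsilon>0$, in time polynomial in the input length and $1/\epsilon$. An online AFPTAS must do so after every arrival. It is \textit{robust} if its migration factor depends on $\epsilon$ alone.

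\subsection{Related Work}

\paragraph{Offline}
The first AFPTAS for strip packing is due to Kenyon and R\'emila \cite{KR}. It adapts the linear grouping of Fernandez de la Vega and Lueker \cite{FL} and relies on the method of Karmarkar and Karp \cite{KK} for the configuration LP. Han, Iwama, Ye, and Zhang \cite{HIYZ} reduced strip packing to bin packing by stacking items into containers. Their AFPTAS calls the algorithm of \cite{KK}, and its analysis uses a lemma taken from \cite{KR}.

\paragraph{Online}
Baker and Schwarz \cite{BS} introduced shelf algorithms, which reach a constant competitive ratio without moving any item. An asymptotic ratio below $4/3$ is impossible with a constant migration factor unless migration is amortized \cite{JKKL}.

\paragraph{Amortized migration}
The following theorem is the main result of Jansen, Klein, Kosche, and Ladewig \cite[Theorem 1.2]{JKKL}.

\begin{theorem}
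\label{theo:main}
Relaxed online strip packing admits a robust AFPTAS whose amortized migration factor is bounded by a polynomial in $1/\epsilon$.
\end{theorem}

Their algorithm maintains a dynamic rounding together with LP and ILP solutions, and has migration factor $\bigO{\epsilon^{-10}\log^2(1/\epsilon)}$. For bin packing, Gupta, Guruganesh, Kumar, and Wajc \cite{GGKW} obtained amortized factor $\bigO{1/\epsilon}$ by occasionally recomputing the whole solution. Berndt, Dreismann, Grage, Jansen, and Knof \cite{BDGJK} turned this into a general framework. It gives the simplest earlier proof of Theorem~\ref{theo:main} that we know: put new items on shelves, and call an offline AFPTAS whenever the area has grown by a factor $1+\epsilon$.

That reduction is short, but it assumes the hard part. Theorem~\ref{theo:main} itself contains an offline AFPTAS, because an offline instance can be presented item by item. Written out with \cite{KR}, the proof has to round the wide items, set up the configuration LP, solve it by the ellipsoid method with a knapsack oracle, pass to a solution with few non-zero entries, convert that solution into a packing, and analyze Next-Fit Decreasing Height in the remaining gaps.

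\paragraph{Our contribution}
We replace this chain by one greedy rule with a direct analysis (Lemmas~\ref{lemma:level} and~\ref{lemma:loop}). Of the steps just listed, only the knapsack routine and the comparison of neighboring groups remain. The result is a complete proof of Theorem~\ref{theo:main} in which citations serve only to give credit.

Our migration factor is $1/\epsilon$. Our additive term $2/\epsilon^5$ is within the bound $\bigO{\epsilon^{-5}\log(1/\epsilon)}$ that results from the proof in \cite{JKKL}. The route through \cite{BDGJK} and \cite{KR} gives a smaller additive term, $\bigO{1/\epsilon^2}$, and also allows items to depart. Theorem~\ref{theo:main} asks for neither.

\subsection{Technical Contribution}

\paragraph{Periodic profits}
As in \cite{HIYZ}, we sort the items by width and stack them into containers of equal height. We then give container number $c$ the profit $(1+\epsilon^2)^{c\bmod k}$, for a suitable $k$, and fill each level by solving a knapsack problem. The intuition is that any $k$ consecutive containers start with the same stock of profits. Once the expensive ones are gone, this range of widths becomes unattractive, and the algorithm turns to the ranges that it has neglected.

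The rule is the greedy set cover algorithm \cite{Johnson} with weights on the elements. The geometric weights come from the multiplicative weights methods of Plotkin, Shmoys, and Tardos \cite{PST} and of Young \cite{Young}, who also showed that such methods can produce integral solutions without first solving the LP. What appears to be new is to attach the weights to the containers once and for all, in a periodic pattern. Then no width is rounded to a group, no weight is updated, and every knapsack solution is already a level of the final packing.

\paragraph{Other ingredients}
The knapsack routine is that of Ibarra and Kim \cite{IK}. Comparing a group with its predecessor, and adding narrow pieces last by First-Fit, both go back to \cite{FL}. The online part is the insertion-only case of \cite{BDGJK}, with the shelves of \cite{BS}, and we claim no novelty for it.

\subsection{Remainder of the paper}

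Section~\ref{sec:container} packs a fixed set of items. Section~\ref{sec:online} handles arrivals, and Section~\ref{sec:migration} bounds the migration. Side lengths are rational numbers in $(0,1]$. After decreasing $\epsilon$ if necessary, we may assume that $1/\epsilon$ is an integer and $\epsilon\le1/4$. We set
\[
h_B=1/\epsilon+1\qquad\text{and}\qquad k=1/\epsilon^4 .
\]

\section{Container Packing}
\label{sec:container}

In this section $I$ is a fixed non-empty set of items, and $\OPT$ stands for $\OPT(I)$.

\subsection{Containers and Levels}

Sort the items by non-increasing width. Stack them in this order into \textit{containers} $0,1,2,\ldots$, moving to the next container as soon as the current stack has height at least $1/\epsilon$. Container $c$ is a rectangle of height $h_B$ whose width $w_c$ is that of its first item. It encloses its stack, we have $w_0\ge w_1\ge\cdots$, and the following holds.
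\begin{itemize}
\item[(C)] Every container $c$ but the last holds items of total height at least $1/\epsilon$, each of width at least $w_{c+1}$.
\end{itemize}
The items in such a container have area at least $w_{c+1}/\epsilon$. Summing over $c$ gives
\begin{equation}
\label{eq:width}
\sum_{c\ge1}w_c\le\epsilon\SIZE(I)\le\epsilon\OPT .
\end{equation}
Container $c$ is \textit{wide} if $w_c\ge\epsilon$ and \textit{narrow} otherwise. A \textit{level} is a horizontal slice of the strip of height $h_B$. A set of containers \textit{fits} into a level if its total width is at most~1.

\subsection{Greedy Filling}

Define the \textit{profit} of a container $c$, and of a set $S$ of containers, by
\[
p(c)=(1+\epsilon^2)^{\,c\bmod k}\qquad\text{and}\qquad p(S)=\sum_{c\in S}p(c).
\]

\begin{algorithm}[ht]
\caption{\textsc{Pack}$(I)$}
\label{alg:pack}
\DontPrintSemicolon
Build the containers, and let $R$ be the set of wide containers $c\ge k$\;
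\While{$R\neq\emptyset$}{
Find a fitting set $S\subseteq R$ whose profit is at least $1-\epsilon$ times the maximum\label{line:knapsack}\;
Put $S$ into a new level and remove it from $R$\;
}
Add the remaining containers in order of index by First-Fit: use the lowest level with enough free width, and open a new level if there is none\label{line:firstfit}\;
\end{algorithm}

\begin{lemma}
\label{lemma:time}
Algorithm~\ref{alg:pack} can be run in time polynomial in the input length and $1/\epsilon$.
\end{lemma}

\begin{proof}
For Line~\ref{line:knapsack}, let $p^*$ be the largest profit in $R$, and round every profit down to a multiple of $\epsilon^2p^*$. A fitting set has at most $1/\epsilon$ members, so it loses at most $\epsilon p^*$, while the maximum is at least $p^*$. Hence it suffices to maximize the rounded profit. In units of $\epsilon^2p^*$, the rounded profit of a fitting set is an integer $v\le1/\epsilon^3$. Going through $R$ one container at a time, keep for each such $v$ a subset of least width with rounded profit $v$. Return the stored set with the largest $v$ that fits. This takes $\bigO{|R|/\epsilon^3}$ arithmetic operations.

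Every iteration removes a container, so there are at most $|I|$ iterations. Profits have $\bigO{k\log(1/\epsilon)}$ bits, and all widths that occur are sums of input widths.
\end{proof}

\subsection{Approximation Guarantee}

The central fact is that one level can always collect a fixed share of the remaining profit.

\begin{lemma}
\label{lemma:level}
Every set $R$ of wide containers with indices at least $k$ has a fitting subset $S$ with
\[
p(S)\ge(1-\epsilon)\,\frac{\epsilon k}{\OPT}\,p(R).
\]
\end{lemma}

\begin{proof}
Let \textit{group} $j$ consist of the containers $c$ with $\lfloor c/k\rfloor=j$, and let $R_j$ be the part of $R$ in group $j$. We consider only those $j$ with $R_j\ne\emptyset$, so $j\ge1$.

For an integer $0\le a\le1/\epsilon$, let $R_j(a)$ consist of the $a$ most profitable containers of $R_j$, or of all of them if there are fewer. The profits in $R_j$ are distinct powers of $1+\epsilon^2$. Thus the $(s+a)$-th largest is at most $(1+\epsilon^2)^{-a}\le1/(1+a\epsilon^2)$ times the $s$-th largest. Summing over $s$ gives $p(R_j\setminus R_j(a))\le p(R_j)/(1+a\epsilon^2)$, and so
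\begin{equation}
\label{eq:top}
p(R_j(a))\ge\frac{a\epsilon^2}{1+a\epsilon^2}\,p(R_j)\ge(1-\epsilon)\,\epsilon^2a\,p(R_j).
\end{equation}

Let $T_j$ be the set of items in the containers of group $j-1$. By (C), these items have total height at least $k/\epsilon$. Each of them is at least as wide as every container in $R_j$, and in particular has width at least $\epsilon$. Fix an optimal packing of $I$. Let $a_j(y)$ count the items of $T_j$ whose interior meets the horizontal line at height $y$.

The items on one line have total width at most~1. Hence $a_j(y)\le1/\epsilon$. Moreover, the set
\[
S(y)=\bigcup_jR_j(a_j(y))
\]
fits, because its containers can be matched to distinct items on the line that are at least as wide. The integral of $a_j$ over $[0,\OPT]$ is the total height of $T_j$. With \eqref{eq:top} we get
\[
\int_0^{\OPT}p(S(y))\,dy\ge(1-\epsilon)\,\epsilon^2\sum_j\frac{k}{\epsilon}\,p(R_j)=(1-\epsilon)\,\epsilon k\,p(R).
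\]
Take $S=S(y)$ for a height $y$ at which $p(S(y))$ is at least its average.
\end{proof}

\begin{lemma}
\label{lemma:loop}
The while-loop of Algorithm~\ref{alg:pack} opens at most $(1+7\epsilon)\,\epsilon\OPT+1$ levels.
\end{lemma}

\begin{proof}
Initially $|R|\le\OPT$ by \eqref{eq:width}, and every profit lies between $1$ and $e^{\epsilon^2k}$. By Lemma~\ref{lemma:level}, each iteration multiplies $p(R)$ by at most $1-x\le e^{-x}$, where $x=(1-\epsilon)^2\epsilon k/\OPT$. If the loop has not ended after $s=\lceil\epsilon\OPT/(1-\epsilon)^3\rceil$ iterations, then at that moment
\[
|R|\le p(R)\le\OPT\cdot\exp\Bigl(\epsilon^2k-\frac{\epsilon^2k}{1-\epsilon}\Bigr)\le\OPT\cdot e^{-\epsilon^3k}=\OPT\cdot e^{-1/\epsilon}\le\epsilon^2\OPT .
\]
Every further iteration removes a container, so there are at most $s+\epsilon^2\OPT$ iterations in total. The claim follows since $(1-\epsilon)^{-3}\le1+6\epsilon$ for $\epsilon\le1/4$.
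\end{proof}

\begin{theorem}
\label{theo:offline}
The packing \textsc{Pack}$(I)$ has height at most $(1+10\epsilon)\OPT(I)+(k+1)h_B$.
\end{theorem}

\begin{proof}
We show that the number $L$ of levels satisfies
\begin{equation}
\label{eq:levels}
L\le(1+7\epsilon)\,\epsilon\OPT+k+1 .
\end{equation}
Line~\ref{line:firstfit} places at most $k$ wide containers, followed by the narrow ones. If no narrow container opens a level, then \eqref{eq:levels} follows from Lemma~\ref{lemma:loop}. Otherwise the last level is opened by a narrow container, so every other level is filled to a width greater than $1-\epsilon$. Then \eqref{eq:width} gives $(L-1)(1-\epsilon)\le1+\epsilon\OPT$. Thus $L\le3+(1+2\epsilon)\,\epsilon\OPT$, and \eqref{eq:levels} holds again.

Now multiply \eqref{eq:levels} by $h_B=(1+\epsilon)/\epsilon$ and use $(1+\epsilon)(1+7\epsilon)\le1+10\epsilon$.
\end{proof}

\section{Online Operations}
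\label{sec:online}

\subsection{Insertion into Shelves}

An item has \textit{class} $r\ge0$ if its height lies in $(2^{-r-1},2^{-r}]$. A \textit{shelf} of class $r$ is a slice of the strip of height $2^{-r}$, in which items of class $r$ stand side by side. To \textit{shelve} an item, put it into the lowest shelf of its class with enough free width. If there is none, open a new shelf on top of the packing.

\begin{lemma}
\label{lemma:shelf}
Shelving a set $J$ of items in any order opens shelves of total height at most $4\SIZE(J)+2$.
\end{lemma}

\begin{proof}
In each class, at most one shelf is filled to a width of $1/2$ or less. If there were two, the first item of the upper one would have fit into the lower one. These shelves have total height at most $\sum_{r\ge0}2^{-r}=2$. In every other shelf, items cover more than half of the width to more than half of the height, and hence more than a quarter of the area.
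\end{proof}

\subsection{Overall Algorithm}

Algorithm~\ref{alg:online} keeps the set $J$ of items that have arrived since the last \textit{rebuild}. Initially $J$ is empty, and the first item causes a rebuild.

\begin{algorithm}[ht]
\caption{Arrival of item $i_t$}
\label{alg:online}
\DontPrintSemicolon
Add $i_t$ to $J$\;
\eIf{$\SIZE(J)<\epsilon\SIZE(I(t))$}{
Shelve $i_t$\;
}{
Rebuild: discard the shelves, replace the packing by \textsc{Pack}$(I(t))$, and set $J=\emptyset$\;
}
\end{algorithm}

\begin{lemma}
\label{lemma:height}
After each step $t$, the packing has height at most $(1+14\epsilon)\OPT(I(t))+2/\epsilon^5$.
\end{lemma}

\begin{proof}
Let $\tau\le t$ be the time of the last rebuild. The packing consists of \textsc{Pack}$(I(\tau))$ and the shelves for $J$. We have $\OPT(I(\tau))\le\OPT(I(t))$ and $\SIZE(J)<\epsilon\SIZE(I(t))\le\epsilon\OPT(I(t))$. Add the bounds of Theorem~\ref{theo:offline} and Lemma~\ref{lemma:shelf}, and note that $(k+1)h_B+2\le2/\epsilon^5$.
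\end{proof}

\section{Migration Analysis}
\label{sec:migration}

We conclude with an explicit form of Theorem~\ref{theo:main}.

\begin{theorem}
Algorithm~\ref{alg:online} is a robust AFPTAS for relaxed online strip packing. It maintains height at most $(1+14\epsilon)\OPT(I(t))+2/\epsilon^5$ and has amortized migration factor $1/\epsilon$.
\end{theorem}

\begin{proof}
Lemma~\ref{lemma:height} bounds the height. Each step either shelves one item or calls \textsc{Pack} once, so it takes polynomial time by Lemma~\ref{lemma:time}.

Items move only in a rebuild. Let $J_s$ be the set $J$ just before it is emptied by a rebuild at time $s$. The test in Algorithm~\ref{alg:online} gives $\Repack(s)\le\SIZE(I(s))\le\SIZE(J_s)/\epsilon$. The sets $J_s$ with $s\le t$ are disjoint subsets of $I(t)$. Therefore
\[
\sum_{s=1}^{t}\Repack(s)\le\frac{1}{\epsilon}\SIZE(I(t)).\qedhere
\]
\end{proof}

\end{document}
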